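\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Duality of the antisymmetric Gaussian matrix model\\
from a four by four determinant}
\vskip 8mm
{\bf Abstract}
\end{center}

An elementary proof is given of the Br\'ezin--Hikami duality for products of characteristic polynomials of real antisymmetric Gaussian matrices in an external source. It holds for all sizes and all sources. The two averages are obtained by applying two heat operators to one polynomial. The corresponding Laplacians are computed by varying one matrix entry at a time, which takes one $2\times2$ and one $4\times4$ determinant, and they give the same result term by term. No Grassmann variables, group integrals or special functions are needed.

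\section{Introduction}

Since the work of Witten \cite{W} and Kontsevich \cite{K}, intersection numbers on moduli spaces of curves have been computed from matrix integrals of Airy type. Br\'ezin and Hikami reach these integrals from Gaussian ones through a duality, which exchanges the size of the matrix with the number of characteristic polynomials being averaged \cite{BH1}. In \cite{BH2} they found such a duality for real antisymmetric matrices, and made it the basis of their study of non-orientable surfaces.

Their derivation writes the $k$ determinants as a Grassmann integral. The quartic terms are decoupled with one Hermitian and one complex antisymmetric auxiliary matrix. These two must then be assembled into a real antisymmetric matrix whose characteristic polynomial equals a certain Pfaffian. The computation is carried out for $k=1,2$ and outlined for larger $k$. With real Grassmann variables a single auxiliary matrix is enough, as in the recent calculation by Chen, Xiao, Liu and Ryu \cite{CXLR} of the moments of one determinant without a source.

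A second approach works with eigenvalues. Desrosiers \cite{D} proved dualities with a source for the Gaussian and chiral $\beta$-ensembles, using Dunkl transforms and Jack polynomials. Forrester \cite{F1} derived them again from multivariate Hermite and Laguerre polynomials. After the angles are integrated out by the Harish-Chandra formula, the duality of \cite{BH2} becomes the chiral one with $\beta=2$ and Laguerre exponent $-1/2$. For Hermitian matrices there is also a determinantal treatment \cite{KM}, and the subject is reviewed in \cite{F2}.

In this note we prove the duality of \cite{BH2} by ordinary calculus on the matrix entries. We borrow from \cite[Section 4.1]{D} the principle that a function on which two commuting Laplacians agree yields a duality. Diffusion of the entries has been used for dualities by Grela \cite{G}, and expanding to second order around a diagonalized matrix is the idea behind Dyson's Brownian motion \cite{Dy}. The simplification here comes from expanding the determinants themselves, and not the eigenvalues. There is then no Jacobian, angular integral or radial operator to find. The poles at coinciding eigenvalues never appear, and the symmetry is visible without any rearrangement.

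The whole proof consists of sections 3 and 4 and the short computation of appendix A. Beyond calculus, it uses only the canonical form of a real antisymmetric matrix and the fundamental theorem on symmetric polynomials.

\section{Duality relation}

The identity to be proved is Theorem 1 of \cite{BH2}.

\medskip
\noindent{\bf Theorem 1 (Br\'ezin--Hikami):} {\it For all $N,k\ge1$,}
\begin{equation}\label{dual}
\Big\langle\prod_{\alpha=1}^k\det(\la_\alpha I-X)\Big\rangle_A
=\Big\langle\prod_{n=1}^N\det(a_nI-Y)\Big\rangle_\Lambda .
\end{equation}
Here $X$ and $Y$ run over the real antisymmetric matrices of sizes $2N$ and $2k$. The averages, normalized by $\langle1\rangle=1$, are
\begin{equation}\label{avg}
\begin{aligned}
\langle f\rangle_A&=\frac1{Z_A}\int dX\,f(X)\,e^{\frac12\tr X^2+\tr XA},\\
\langle f\rangle_\Lambda&=\frac1{Z_\Lambda}\int dY\,f(Y)\,e^{\frac12\tr Y^2+\tr Y\Lambda},
\end{aligned}
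\end{equation}
and the sources are
\begin{equation}\label{can}
A=a_1v\oplus\cdots\oplus a_Nv,\qquad
\Lambda=\la_1v\oplus\cdots\oplus\la_kv,\qquad
v=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}

Every real antisymmetric matrix of even size is orthogonally conjugate to a matrix of this canonical form. Conjugating a source does not change the averages in (\ref{dual}), so all real antisymmetric sources are covered. We take the $a_n$ and $\la_\alpha$ real. Both sides of (\ref{dual}) are entire functions of them, so the identity then holds for complex values as well.

\section{A polynomial common to both ensembles}

Let $\pm ix_1,\dots,\pm ix_N$ be the eigenvalues of $X$ and $\pm iy_1,\dots,\pm iy_k$ those of $Y$, so that
\begin{equation}\label{char}
\det(zI-X)=\prod_{n=1}^N(z^2+x_n^2),\qquad
\det(zI-Y)=\prod_{\alpha=1}^k(z^2+y_\alpha^2).
\end{equation}
We define
\begin{equation}\label{K}
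K(X,Y)=\prod_{n=1}^N\prod_{\alpha=1}^k(x_n^2+y_\alpha^2).
\end{equation}
This product is symmetric in the $x_n^2$ and, separately, in the $y_\alpha^2$. It is therefore a polynomial in the coefficients of (\ref{char}), and hence a polynomial in the entries of $X$ and $Y$. It is unchanged when either matrix is conjugated by an orthogonal matrix or changes sign. By (\ref{char}), it contains both integrands of Theorem 1:
\begin{equation}\label{both}
K(X,\Lambda)=\prod_{\alpha=1}^k\det(\la_\alpha I-X),\qquad
K(A,Y)=\prod_{n=1}^N\det(a_nI-Y).
\end{equation}

\noindent{\bf Theorem 2:} {\it As polynomials in the entries of $X$ and $Y$,}
\begin{equation}\label{lap}
\Delta_XK=\Delta_YK,
\end{equation}
where $\Delta_X=\sum_{p<q}\partial^2/\partial X_{pq}^2$ and $\Delta_Y=\sum_{p<q}\partial^2/\partial Y_{pq}^2$ are the flat Laplacians in the independent entries.

\medskip
The proof is in appendix A. It evaluates $\Delta_XK$ at a canonical pair $(A,\Lambda)$ and finds an expression symmetric in the two matrices.

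\section{Duality from the heat operator}

The exponent in the first average of (\ref{avg}) equals $-\sum_{p<q}(X_{pq}+A_{pq})^2$ up to a constant. The entries $-X_{pq}$, $p<q$, are thus independent Gaussian variables with means $A_{pq}$ and variance $1/2$.

A centered Gaussian variable $\xi$ of variance $1/2$ has $\langle\xi^{2j}\rangle=(2j)!/(4^jj!)$, and its odd moments vanish. For a polynomial $f$, Taylor's formula then gives $\langle f(a+\xi)\rangle=\sum_jf^{(2j)}(a)/(4^jj!)$. Applying this to each entry, we have for every polynomial $f$
\begin{equation}\label{heat}
\langle f(-X)\rangle_A=\big(e^{\Delta_X/4}f\big)(A),
\end{equation}
where the exponential series terminates. The same holds for $Y$ and $\Lambda$.

The operators $\Delta_X$ and $\Delta_Y$ commute, so Theorem 2 gives $\Delta_X^jK=\Delta_Y^jK$ for all $j$ by induction. Since $K$ is even in each matrix,
\begin{equation}\label{end}
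\langle K(X,\Lambda)\rangle_A
=\big(e^{\Delta_X/4}K\big)(A,\Lambda)
=\big(e^{\Delta_Y/4}K\big)(A,\Lambda)
=\langle K(A,Y)\rangle_\Lambda .
\end{equation}
By (\ref{both}), this is Theorem 1. \hfill$\square$

\medskip
As a check on signs and normalizations, take $N=2$ and $k=1$. The left side of (\ref{dual}) is the average of
\[
\la^4+\la^2\sum_{p<q}X_{pq}^2+(X_{12}X_{34}-X_{13}X_{24}+X_{14}X_{23})^2 .
\]
The right side is the average of $(a_1^2+y^2)(a_2^2+y^2)$ over one Gaussian variable $y$ of mean $-\la$ and variance $1/2$. Computed directly, both are
\begin{equation}
\la^4+(a_1^2+a_2^2+3)\la^2+a_1^2a_2^2+\tfrac12(a_1^2+a_2^2)+\tfrac34 .
\end{equation}

\section{Conclusion}

The duality of the antisymmetric Gaussian model reduces to a single second order identity for the polynomial (\ref{K}). A Laplacian moves only one entry at a time, and one entry meets at most two blocks of the canonical form. For this reason no determinant larger than $4\times4$ has to be evaluated, whatever $N$ and $k$ may be. Appendix B, which is not needed for Theorem 1, shows that one more small determinant covers matrices of odd size.

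\section*{Appendix A: derivation of theorem 2}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Conjugation of $X$ by an orthogonal matrix preserves $\sum_{p<q}X_{pq}^2=-\frac12\tr X^2$. It is therefore an orthogonal change of the coordinates $X_{pq}$, and it commutes with $\Delta_X$. The same is true for $Y$. Hence both sides of (\ref{lap}) are invariant under separate conjugations of $X$ and $Y$, and it is enough to compare them at an arbitrary canonical pair $(A,\Lambda)$. By continuity we may assume that no $a_n$ or $\la_\alpha$ vanishes. We write
\[
K_0=K(A,\Lambda),\qquad r_{n\alpha}=\frac1{a_n^2+\la_\alpha^2}.
\]

Fix $p<q$, and let $A(t)$ be the matrix $A$ with $t$ added to the entry $(p,q)$ and subtracted from the entry $(q,p)$. Then $\partial^2K/\partial X_{pq}^2$ at $(A,\Lambda)$ is twice the coefficient of $t^2$ in
\[
K(A(t),\Lambda)=\prod_\alpha\det(\la_\alpha I-A(t)).
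\]
There are two cases.

\medskip
(i) {\it The entry lies inside block $n$.} There is one such entry for each $n$. It changes $a_n$ into $a_n+t$, so the $2\times2$ determinant $\la_\alpha^2+a_n^2$ becomes $\la_\alpha^2+(a_n+t)^2$. Thus
\begin{equation}\label{in}
K(A(t),\Lambda)=K_0\prod_\alpha\big[1+(2a_nt+t^2)\,r_{n\alpha}\big].
\end{equation}

(ii) {\it The entry joins two blocks $n<m$.} There are four such entries for each pair of blocks. If the entry joins the second index of block $n$ to the first index of block $m$, the two blocks together contribute
\begin{equation}\label{four}
\det\begin{pmatrix}
\la&-a_n&0&0\\
a_n&\la&-t&0\\
0&t&\la&-a_m\\
0&0&a_m&\la
\end{pmatrix}
=(\la^2+a_n^2)(\la^2+a_m^2)+t^2\la^2
\end{equation}
to $\det(\la I-A(t))$. The other three entries are brought to this position by exchanging the two indices within a block. This can only change the signs of $a_n$ and $a_m$, which does not affect (\ref{four}). For all four entries, therefore,
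\begin{equation}\label{out}
K(A(t),\Lambda)=K_0\prod_\alpha\big[1+t^2\la_\alpha^2\,r_{n\alpha}r_{m\alpha}\big].
\end{equation}

Adding the coefficients of $t^2$ in (\ref{in}) and (\ref{out}) over all entries, we obtain
\begin{equation}\label{sym}
\frac{\Delta_XK(A,\Lambda)}{2K_0}
=\sum_{n,\alpha}r_{n\alpha}
+4\sum_n\sum_{\alpha<\beta}a_n^2\,r_{n\alpha}r_{n\beta}
+4\sum_\alpha\sum_{n<m}\la_\alpha^2\,r_{n\alpha}r_{m\alpha}.
\end{equation}
The definition (\ref{K}) treats $X$ and $Y$ alike. So $\Delta_YK(A,\Lambda)/(2K_0)$ is given by the same formula with the lists $(a_1,\dots,a_N)$ and $(\la_1,\dots,\la_k)$ exchanged. This exchange fixes the first sum in (\ref{sym}) and swaps the other two, which proves Theorem 2. \hfill$\square$

\section*{Appendix B: matrices of odd size}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Let $X$ now have size $2N+1$, with source $A=a_1v\oplus\cdots\oplus a_Nv\oplus0$, and let $Y$ and $\Lambda$ be as before. With the Pfaffian normalized by $\Pf\Lambda=\la_1\cdots\la_k$, we show that
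\begin{equation}\label{odd}
\Big\langle\prod_{\alpha=1}^k\det(\la_\alpha I-X)\Big\rangle_A
=\Big\langle\Pf(-Y)\prod_{n=1}^N\det(a_nI-Y)\Big\rangle_\Lambda .
\end{equation}
In eigenvalue form this is the chiral duality of \cite{D} with $\beta=2$ and exponent $+1/2$.

We now have $\det(zI-X)=z\prod_n(z^2+x_n^2)$. We keep the definition (\ref{K}) and put $\widetilde K(X,Y)=\Pf(Y)K(X,Y)$. The two integrands of (\ref{odd}) are then $\widetilde K(-X,\Lambda)$ and $\widetilde K(A,-Y)$. By the argument of section 4, it suffices to prove $\Delta_X\widetilde K=\Delta_Y\widetilde K$. Orthogonal conjugation changes $\widetilde K$ at most by a constant sign, so we may again work at a canonical pair with nonzero parameters. We divide each Laplacian by $2\widetilde K(A,\Lambda)$ and compare with (\ref{sym}).

For $X$, the entries considered in appendix A contribute as before. There are also two new entries for each $n$, joining block $n$ to the last index. Each gives the $3\times3$ determinant $\la(\la^2+a_n^2+t^2)$. Together they add $2\sum_{n,\alpha}r_{n\alpha}$ to (\ref{sym}).

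For $Y$, an entry joining two blocks leaves the Pfaffian unchanged, because a pairing which uses that entry leaves the other index of each block without a partner. The entry inside block $\alpha$ multiplies $\widetilde K$ by
\[
\Big(1+\frac t{\la_\alpha}\Big)\prod_n\big[1+(2\la_\alpha t+t^2)\,r_{n\alpha}\big].
\]
The first factor increases the coefficient of $t^2$ by $2\sum_nr_{n\alpha}$. The total added to (\ref{sym}) is again $2\sum_{n,\alpha}r_{n\alpha}$, and (\ref{odd}) follows. \hfill$\square$

\end{document}
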